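\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}
\newcommand{\mean}[1]{\overline{#1}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short existence proof for Cahn--Hilliard inpainting\\
with the double obstacle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garcke, Lam and Styles showed that the Cahn--Hilliard inpainting model with the double obstacle potential has global weak solutions and stationary solutions for all values of its parameters. We give a short proof based on a single semi-implicit time step, in which the obstacle is kept and not penalized. Iterating the step produces a weak solution, and a fixed point of the step is a stationary solution. The uniform estimates come from testing the variational inequality with the explicit fidelity update and with the constants $\pm 1$. The argument includes completely black or completely white initial images, for which the chemical potential remains square integrable up to the initial time.
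\end{abstract}

\noindent\textbf{Key words. } Inpainting, Cahn--Hilliard equation, obstacle problem, time discretization, pure phase initial data

\medskip
\noindent\textbf{AMS subject classification. } 35K55, 49J40, 94A08

\section{Introduction}

Inpainting is the task of filling in a lost part of an image from the part that survives. Let a bounded domain $\Omega \subset \R^d$ carry an image $I : \Omega \to [-1,1]$ which is known only outside a set $D \subset \Omega$. Bertozzi, Esedo\={g}lu and Gillette \cite{BEG} proposed to reconstruct it by a Cahn--Hilliard flow, to which a term $\lambda(I-u)$ is added in order to pull the solution $u$ towards the data. Here $\lambda = \alpha > 0$ in $\Omega \setminus D$ and $\lambda = 0$ in $D$. Bosch, Kay, Stoll and Wathen \cite{Bosch} combined this model with the double obstacle potential analysed by Blowey and Elliott \cite{BE}, which confines $u$ to the set
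\[
\KK := \{ v \in H^1(\Omega) : \abs{v} \le 1 \text{ a.e. in } \Omega \}.
\]
With an interface parameter $\eps > 0$, the problem is to find $u(t) \in \KK$ and a chemical potential $w$ such that
\begin{subequations}\label{model}
\begin{alignat}{2}
\pd_t u &= \Delta w + \lambda (I-u) &\quad& \text{in } Q := \Omega \times (0,T), \\
\eps (\nabla u, \nabla (v-u)) &\ge (w + \eps^{-1} u, v-u) && \text{for all } v \in \KK, \\
\pd_n w &= 0 && \text{on } \pd\Omega \times (0,T), \\
u(0) &= u_0 && \text{in } \Omega,
\end{alignat}
\end{subequations}
where $(\cdot,\cdot)$ is the inner product of $L^2(\Omega)$.

For the quartic potential, the evolution was studied in \cite{BEGanal} and the stationary problem in \cite{BHS}. Singular potentials are harder, because the mean value of $w$ is controlled only while the mean value of $u$ stays away from $\pm 1$, and the latter is not conserved. For the logarithmic potential, local existence was shown in \cite{CFM} and global existence in \cite{Miran}. Problem \eqref{model} was solved by Garcke, Lam and Styles \cite{GLS}. They penalize the constraint and solve the penalized system by a Galerkin method with higher order estimates. They then show by contradiction that the mean of a limit function avoids $\pm 1$, and return with this information to the approximate solutions. Their stationary solutions come from a second regularization and the theory of pseudomonotone operators. Ebenbeck and Lam \cite{EL} extended both arguments to a Cahn--Hilliard--Brinkman system.

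The pure phases $u_0 \equiv \pm 1$ need particular care. They are admitted in the main theorem of \cite{GLS}, but the proof there uses a positive lower bound for the distance of the mean of $u(t)$ from $\pm 1$ on all of $(0,T)$, and for these data there is no such bound. Grasselli, Scarpa and Signori \cite{GSS} treated pure phase data for potentials of logarithmic type. Under a smallness condition on $I$ they showed that the mean leaves the pure phase at a linear rate, and obtained $w \in L^p(0,T;H^1(\Omega))$ for $p < 2$.

Our first contribution is a short proof of the main theorem of \cite{GLS} in its full generality, including $w \in L^2(0,T;H^1(\Omega))$ for pure phase data. We use the time discretization underlying the numerical scheme in \cite[Sec.~4]{GLS}. For a time step $\tau \le 1/\alpha$, the explicit update $u + \tau\lambda(I-u)$ is a pointwise convex combination of $u$ and $I$. This has two consequences. The mean of the update is at an explicit distance from $\pm 1$, and the update is an admissible test function, which yields the energy estimate at once. There is only one limit to take, and neither Gronwall's lemma nor the inverse Laplacian is needed.

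Our second contribution is that the same step gives stationary solutions in a few more lines. One regularity assertion in the stationary theorem of \cite{GLS} fails on general convex domains, and we correct it; see Remark~\ref{rem:convex}.

Several ingredients are borrowed. The admissibility of the update is the discrete form of the sign property of the fidelity term exploited in \cite{GLS}. Treating the concave part of the energy explicitly is the convex splitting of \cite{ES,Eyre}, and bounds like \eqref{meanmu} below are classical in the mass conserving case \cite{BE,KNP}. We solve one step by minimizing a dual functional, as Gr\"aser and Kornhuber \cite{GK} do in finite dimensions, and obtain its $H^2$-regularity by the method of Brezis and Stampacchia \cite{BS}. Applying Schauder's theorem to a time step is the strategy of \cite{BHS}. All of these arguments are carried out below.

Sec.~\ref{sec:time} contains the proof of the main theorem, and Sec.~\ref{sec:stat} deals with stationary solutions.

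\paragraph{Notation.}
We omit $\Omega$ from the names of function spaces. The norms of $L^2$ and $(H^1)'$ are written $\norm{\cdot}$ and $\norm{\cdot}_*$, and $\inner{\cdot}{\cdot}$ is the pairing of $(H^1)'$ with $H^1$. We set
\[
\mean{v} := \frac{1}{\abs{\Omega}} \int_\Omega v \, dx, \quad
H^2_n := \{ v \in H^2 : \pd_n v = 0 \text{ on } \pd\Omega \}, \quad
\BB := \{ v \in L^2 : \abs{v} \le 1 \text{ a.e.} \}.
\]
Truncating $H^1$-approximations at $\pm 1$ shows that $\KK$ is dense in $\BB$ with respect to the $L^2$-norm. Besides Poincar\'e's inequality $\norm{v - \mean{v}}_{H^1} \le C \norm{\nabla v}$, we use four textbook facts, valid for the domains in (A1) below.
\begin{enumerate}[label=(F\arabic*)]
\item If $y \in H^1$ and $f \in L^2$ satisfy $(\nabla y, \nabla \zeta) = (f,\zeta)$ for all $\zeta \in H^1$, then $y \in H^2_n$, $-\Delta y = f$ and $\norm{y}_{H^2} \le C(\norm{f} + \norm{y})$. If $f \in L^\infty$, then for all $p < \infty$ we have $y \in W^{2,p}_{\mathrm{loc}}$, and $y \in W^{2,p}$ when $\pd\Omega$ is $C^{1,1}$. See \cite[Thms.~2.4.2.7, 3.2.1.3]{Grisvard} and \cite[Ch.~9]{GT}.
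\item Bounded subsets of $L^\infty(0,T;H^1) \cap H^1(0,T;(H^1)')$ are relatively compact in $C([0,T];L^2)$ \cite[Cor.~4]{Simon}.
\item If $\Phi$ is proper, convex and lower semicontinuous on a Hilbert space and $\Phi^*$ is its convex conjugate, then $u \in \pd\Phi^*(\mu)$ if and only if $\mu \in \pd\Phi(u)$ \cite[Ch.~I, \S5]{ET}.
\item A continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact \cite[Cor.~11.2]{GT}.
\end{enumerate}

\section{The time-dependent problem}\label{sec:time}

The hypotheses are those of \cite{GLS}.
\begin{enumerate}[label=(A\arabic*)]
\item The bounded domain $\Omega \subset \R^d$, $d \le 3$, is convex or has a $C^{1,1}$ boundary, and $D \subsetneq \Omega$ is measurable.
\item $I \in \BB$, and neither $I = 1$ a.e. in $\Omega \setminus D$ nor $I = -1$ a.e. in $\Omega \setminus D$.
\item $u_0 \in \KK$.
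\end{enumerate}
Assumption (A2) gives
\[
\kappa := \min \big\{ \mean{\lambda(1-I)}, \ \mean{\lambda(1+I)} \big\} > 0.
\]

\begin{thm}[{\cite[Thm.~1]{GLS}}]\label{thm:time}
Assume \textup{(A1)--(A3)} and let $T, \alpha, \eps > 0$. Then there are
\[
u \in L^\infty(0,T;H^1) \cap L^2(0,T;H^2_n) \cap H^1(0,T;(H^1)'), \qquad w \in L^2(0,T;H^1)
\]
with $u(0) = u_0$ and $\abs{u} \le 1$ a.e. in $Q$ such that, for a.e. $t \in (0,T)$,
\begin{subequations}
\begin{alignat}{2}
\inner{\pd_t u}{\zeta} + (\nabla w, \nabla \zeta) &= (\lambda(I-u), \zeta) &\quad& \text{for all } \zeta \in H^1, \label{weak:1} \\
\eps (\nabla u, \nabla (v-u)) &\ge (w + \eps^{-1} u, v-u) && \text{for all } v \in \KK. \label{weak:2}
\end{alignat}
\end{subequations}
\end{thm}

\subsection{Approximation scheme}

Let $0 < \tau \le 1/(2\alpha)$. For $z \in \BB$ we define the fidelity update
\[
G(z) := z + \tau\lambda(I-z) = (1-\tau\lambda) z + \tau\lambda I.
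\]
As a convex combination of $z$ and $I$, it belongs to $\BB$. Averaging the pointwise inequalities $1 \pm G(z) \ge (1-\tau\alpha)(1 \pm z) + \tau\lambda(1 \pm I)$ over $\Omega$, we find
\begin{equation}\label{gap}
1 - \abs{\mean{G(z)}} \ge (1-\tau\alpha)(1 - \abs{\mean{z}}) + \tau\kappa > 0.
\end{equation}
Hence the following lemma applies with $g = G(z)$. It is proved in Sec.~\ref{sec:step}.

\begin{lem}\label{lem:step}
Let $z, g \in \BB$ with $\abs{\mean{g}} < 1$. There exist $u \in \KK \cap H^2_n$ and $w \in H^2_n$ such that, with $\mu := w + \eps^{-1} z$,
\begin{subequations}\label{step}
\begin{align}
u - \tau \Delta w &= g, \label{step:1} \\
(\mu + \eps \Delta u, v-u) &\le 0 \quad \text{for all } v \in \BB, \label{step:2} \\
\eps \norm{\Delta u} &\le \norm{\mu - \mean{\mu}}. \label{step:3}
\end{align}
\end{subequations}
\end{lem}

Integrating \eqref{step:1} gives $\mean{u} = \mean{g}$. Moreover, testing \eqref{step:2} with a constant $s \in \{-1,1\}$ such that $s \mean{\mu} = \abs{\mean{\mu}}$ gives $(\mu, s-u) \le -\eps \norm{\nabla u}^2 \le 0$. Since $(\mu, s-u) = \abs{\Omega} \, \mean{\mu} \, (s - \mean{u}) - (\mu - \mean{\mu}, u)$, it follows that
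\begin{equation}\label{meanmu}
\abs{\Omega} \, (1 - \abs{\mean{u}}) \, \abs{\mean{\mu}} \le (\mu - \mean{\mu}, u).
\end{equation}

Now take an integer $N \ge 2\alpha T$ and put $\tau = T/N$ and $t_n = n\tau$. For $n = 1, \dots, N$, let $u_n$, $w_n$ and $\mu_n$ be given by Lemma~\ref{lem:step} with $z = u_{n-1}$ and $g = G(u_{n-1})$. Then \eqref{step:1} reads
\begin{equation}\label{scheme}
\frac{u_n - u_{n-1}}{\tau} = \Delta w_n + f_n, \qquad f_n := \lambda(I - u_{n-1}), \qquad \abs{f_n} \le 2\alpha.
\end{equation}

\subsection{Uniform estimates}

Constants $C$ may depend on the data, including $u_0$, but not on $n$ or $\tau$. We abbreviate
\[
m_n := 1 - \abs{\mean{u_n}}, \qquad a_n := 1 + \norm{\nabla w_n}.
\]

\paragraph{First estimate.}
By \eqref{gap} we have $m_n \ge (1-\tau\alpha) m_{n-1} + \tau\kappa$. Induction and the inequality $1 - \tau\alpha \ge e^{-2\tau\alpha}$ yield
\begin{equation}\label{est:mass}
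m_n \ge (1-\tau\alpha)^n (m_0 + \kappa t_n) \ge e^{-2\alpha T} (m_0 + \kappa t_n).
\end{equation}

\paragraph{Second estimate.}
As $\abs{u_{n-1}} \le 1$, Poincar\'e's inequality, \eqref{step:3} and \eqref{scheme} give
\begin{equation}\label{est:lap}
\norm{\Delta u_n} + \Big\lVert \frac{u_n - u_{n-1}}{\tau} \Big\rVert_* \le C a_n.
\end{equation}

\paragraph{Third estimate.}
Consider the energy
\[
E(v) := \frac{\eps}{2} \norm{\nabla v}^2 + \frac{1}{2\eps} \int_\Omega (1 - v^2) \, dx \ge 0, \qquad v \in \KK.
\]
We test \eqref{step:2} with $v = G(u_{n-1}) \in \BB$, for which
\[
v - u_n = -\tau \Delta w_n = u_{n-1} - u_n + \tau f_n.
\]
Pairing $w_n$ with the first of these two expressions and $\eps \Delta u_n + \eps^{-1} u_{n-1}$ with the second, we get
\[
\tau \norm{\nabla w_n}^2 + \eps (\nabla u_n, \nabla (u_n - u_{n-1})) + \eps^{-1} (u_{n-1}, u_{n-1} - u_n)
\le -\tau (\eps \Delta u_n + \eps^{-1} u_{n-1}, f_n).
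\]
By the inequality $x \cdot (x-y) \ge \frac12 (\abs{x}^2 - \abs{y}^2)$, the second and third terms add up to at least $E(u_n) - E(u_{n-1})$. By \eqref{est:lap}, the right-hand side is at most $C\tau a_n \le \frac{\tau}{2} \norm{\nabla w_n}^2 + C\tau$. Summation gives
\begin{equation}\label{est:energy}
E(u_n) + \tau \sum_{k=1}^n a_k^2 \le C \big( E(u_0) + t_n \big).
\end{equation}
In particular, the $u_n$ are bounded in $H^1$.

\paragraph{Fourth estimate.}
It remains to bound $\mean{w_n}$. We now know that $\norm{\mu_n - \mean{\mu_n}}_{H^1} \le C a_n$. Since $\mu_n - \mean{\mu_n}$ is orthogonal to constants, \eqref{meanmu} implies
\begin{equation}\label{est:key}
\abs{\Omega} \, m_n \abs{\mean{\mu_n}} \le (\mu_n - \mean{\mu_n}, u_n - \mean{u_0}) \le C a_n \norm{u_n - \mean{u_0}}_*.
\end{equation}
We claim that $\norm{u_n - \mean{u_0}}_* \le C m_n$. If $m_0 > 0$, this is immediate from \eqref{est:mass} and $\abs{u_n} \le 1$. If $m_0 = 0$, then $u_0$ is the constant $1$ or $-1$, so that $u_0 = \mean{u_0}$ and $E(u_0) = 0$. In this case \eqref{est:lap}, $a_k \ge 1$, \eqref{est:energy} and \eqref{est:mass} give
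\[
\norm{u_n - u_0}_* \le C \tau \sum_{k=1}^n a_k \le C \tau \sum_{k=1}^n a_k^2 \le C t_n \le C m_n,
\]
which proves the claim. Dividing \eqref{est:key} by $m_n > 0$, we obtain $\abs{\mean{\mu_n}} \le C a_n$, and therefore
\begin{equation}\label{est:w}
\norm{w_n}_{H^1} \le C a_n.
\end{equation}

\subsection{Passing to the limit}

Let $\hat{u}_\tau$ be the piecewise affine function of time with $\hat{u}_\tau(t_n) = u_n$, and set $(u_\tau, z_\tau, w_\tau) := (u_n, u_{n-1}, w_n)$ on $(t_{n-1}, t_n]$. By \eqref{est:lap}, \eqref{est:energy}, \eqref{est:w}, (F1) and (F2), along a subsequence $\tau \to 0$ we have
\begin{align*}
\hat{u}_\tau &\to u && \text{weakly-$*$ in } L^\infty(0,T;H^1) \cap H^1(0,T;(H^1)') \text{ and strongly in } C([0,T];L^2), \\
w_\tau &\to w && \text{weakly in } L^2(0,T;H^1),
\end{align*}
and $u_\tau$ is bounded in $L^2(0,T;H^2_n)$. In particular, $u(0) = u_0$ and $\abs{u} \le 1$. Both $u_\tau(t)$ and $z_\tau(t)$ are values of $\hat{u}_\tau$ at times within $\tau$ of $t$, so they converge to $u(t)$ in $L^2$, uniformly in $t$. Hence $u_\tau \to u$ weakly in $L^2(0,T;H^2_n)$.

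Equation \eqref{scheme} says that $\pd_t \hat{u}_\tau = \Delta w_\tau + \lambda(I - z_\tau)$. It is linear and passes to the weak limit in $L^2(0,T;(H^1)')$, which gives \eqref{weak:1}. Next,
\[
\xi_\tau := w_\tau + \eps^{-1} z_\tau + \eps \Delta u_\tau \ \to \ \xi := w + \eps^{-1} u + \eps \Delta u \quad \text{weakly in } L^2(Q).
\]
By \eqref{step:2} we have $\int_Q \xi_\tau (\sign \xi - u_\tau) \le 0$. Since $u_\tau \to u$ strongly in $L^2(Q)$, it follows that $\int_Q (\abs{\xi} - \xi u) \le 0$. The integrand is nonnegative, so $\xi u = \abs{\xi}$ a.e. in $Q$. Thus, for a.e. $t$, we have $(\xi(t), v - u(t)) \le 0$ for all $v \in \KK$. After an integration by parts this is \eqref{weak:2}. Theorem~\ref{thm:time} is therefore proved once Lemma~\ref{lem:step} is.

\subsection{Existence for the approximation problem}\label{sec:step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
\emph{Existence.} Define $\Phi(v) := \frac{\eps}{2} \norm{\nabla v}^2$ for $v \in \KK$ and $\Phi(v) := +\infty$ for $v \in L^2 \setminus \KK$. This functional is proper, convex and lower semicontinuous on $L^2$. Its conjugate
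\[
\Phi^*(y) = \sup_{v \in \KK} \big\{ (y,v) - \Phi(v) \big\}
\]
is convex and Lipschitz continuous on $L^2$, because $\KK$ is bounded in $L^2$. The choices $v = \pm 1$ show that $\Phi^*(y) \ge \abs{\Omega} \, \abs{\mean{y}}$. Hence the convex continuous functional
\[
J(w) := \frac{\tau}{2} \norm{\nabla w}^2 - (g,w) + \Phi^*(w + \eps^{-1} z), \qquad w \in H^1,
\]
satisfies
\[
J(w) \ge \frac{\tau}{2} \norm{\nabla w}^2 - C \norm{\nabla w} + \abs{\Omega} (1 - \abs{\mean{g}}) \abs{\mean{w}} - C.
\]
It is thus coercive and has a minimizer $w$. Put $\mu = w + \eps^{-1} z$. Comparing $w$ with $w + s\zeta$, using the convexity of $\Phi^*$ and letting $s \downarrow 0$, we obtain
\[
(g,\zeta) - \tau (\nabla w, \nabla \zeta) \le \Phi^*(\mu + \zeta) - \Phi^*(\mu) \le C \norm{\zeta} \quad \text{for all } \zeta \in H^1.
\]
The left-hand side is therefore equal to $(u,\zeta)$ for some $u \in L^2$. By (F1), $w \in H^2_n$ and \eqref{step:1} holds. By density, the first inequality says that $u \in \pd\Phi^*(\mu)$, and so $\mu \in \pd\Phi(u)$ by (F3). This means that $u$ minimizes $\frac{\eps}{2} \norm{\nabla v}^2 - (\mu,v)$ over $\KK$, that is,
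\begin{equation}\label{obstacle}
u \in \KK, \qquad (\mu, v-u) \le \eps (\nabla u, \nabla (v-u)) \quad \text{for all } v \in \KK.
\end{equation}

\emph{Regularity.} For $\sigma > 0$, let $y_\sigma$ be the unique minimizer of $\norm{y-u}^2 + \sigma \norm{\nabla y}^2$ over $H^1$. Truncation at $\pm 1$ does not increase this functional, so $y_\sigma \in \KK$. By (F1), $y_\sigma \in H^2_n$ and $y_\sigma - u = \sigma \Delta y_\sigma$. Taking $v = y_\sigma$ in \eqref{obstacle}, we find
\[
\sigma (\mu - \mean{\mu}, \Delta y_\sigma) \le \eps (\nabla u, \nabla (y_\sigma - u)) \le \eps (\nabla y_\sigma, \nabla (y_\sigma - u)) = -\eps \sigma \norm{\Delta y_\sigma}^2,
\]
whence $\eps \norm{\Delta y_\sigma} \le \norm{\mu - \mean{\mu}}$. As $\sigma \to 0$, it follows that $y_\sigma \to u$ in $L^2$ and, by (F1), weakly in $H^2_n$. This gives $u \in H^2_n$ and \eqref{step:3}. Integrating by parts in \eqref{obstacle} yields \eqref{step:2} for $v \in \KK$, and by density for $v \in \BB$.
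\end{proof}

\section{The stationary problem}\label{sec:stat}

For any fixed $\tau$, a state left unchanged by the time step solves the stationary problem. This leads to the following result, which is \cite[Thm.~2]{GLS} up to the correction explained in Remark~\ref{rem:convex}.

\begin{thm}\label{thm:stat}
Assume \textup{(A1)} and \textup{(A2)} and let $\alpha, \eps > 0$. Then there are $u \in \KK \cap H^2_n$ and $w \in H^2_n$ such that $\int_{\Omega \setminus D} (u - I) \, dx = 0$ and
\begin{subequations}\label{stat}
\begin{alignat}{2}
\Delta w + \lambda(I-u) &= 0 &\quad& \text{a.e. in } \Omega, \label{stat:1} \\
\eps (\nabla u, \nabla (v-u)) &\ge (w + \eps^{-1} u, v-u) && \text{for all } v \in \KK. \label{stat:2}
\end{alignat}
\end{subequations}
For every $p < \infty$ we have $w \in W^{2,p}_{\mathrm{loc}}$, and $w \in W^{2,p}$ if $\pd\Omega$ is $C^{1,1}$.
\end{thm}

\begin{proof}
Fix $\tau = 1/(2\alpha)$. For each $z \in \BB$ choose a solution $(u,w)$ of \eqref{step} with $g = G(z)$, and set $S(z) := u \in \BB$. The constants below do not depend on $z$.

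\emph{Compactness.} From \eqref{step:1} we get $\tau \norm{\nabla w}^2 = (g - u, w - \mean{w}) \le C \norm{\nabla w}$, and so $\norm{\mu - \mean{\mu}} \le C$. By \eqref{gap} we have $1 - \abs{\mean{u}} \ge \tau\kappa$. Thus \eqref{meanmu} gives $\norm{w} \le C$, while \eqref{step:3} and (F1) give $\norm{u}_{H^2} \le C$. In particular, $S(\BB)$ is relatively compact in $L^2$.

\emph{Continuity.} Let $(u_i, w_i)$ correspond to $z_i \in \BB$, $i = 1,2$, and denote differences by $[u] = u_1 - u_2$ and so on. Then $[u] = [g] + \tau \Delta [w]$ and $\norm{[g]} \le \norm{[z]}$. Testing each of the two inequalities \eqref{step:2} with the other solution and adding, we obtain
\[
\eps \norm{\nabla [u]}^2 \le ([w] + \eps^{-1} [z], [u]) = ([w],[g]) - \tau \norm{\nabla [w]}^2 + \eps^{-1} ([z],[u]) \le C \norm{[z]}.
\]
Since also $\abs{\mean{[u]}} = \abs{\mean{[g]}} \le C \norm{[z]}$, the map $S$ is continuous in $L^2$.

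By (F4), $S$ has a fixed point $u = z$. For it, \eqref{step:1} and \eqref{step:2} reduce to \eqref{stat}. Integrating \eqref{stat:1} gives the mean value identity, and the regularity of $w$ follows from (F1).
\end{proof}

\begin{remark}\label{rem:convex}
In \cite[Thm.~2]{GLS} it is asserted that $w \in W^{2,p}(\Omega)$ for all $p < \infty$ on convex domains as well. This can fail because of the usual corner singularities. In polar coordinates, take
\[
\Omega = \{ 0 < r < 1, \ 0 < \theta < 2\pi/3 \}, \qquad h = (r^{3/2} + r^{-3/2}) \cos(3\theta/2),
\]
and let $D = \emptyset$ and $I = \sign h$. The function $h$ is integrable and harmonic, and $\pd_n h = 0$ on $\pd\Omega$ away from the corners. Suppose that a solution of \eqref{stat} has $w \in H^2_n \cap W^{2,p}$ with $p > 4$. Then $\nabla w \in C^{0,\gamma}(\overline{\Omega})$ with $\gamma = 1 - 2/p > 1/2$, and the Neumann conditions on the two straight sides force $\nabla w(0) = 0$. Green's formula for $h$ and $w - w(0)$ on $\Omega \cap \{ r > \rho \}$ leaves boundary terms of size $O(\rho^{\gamma - 1/2})$. Letting $\rho \to 0$, we find
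\[
0 = -\int_\Omega h \, \Delta w \, dx = \alpha \int_\Omega (\abs{h} - uh) \, dx.
\]
Hence $u = I$ a.e., which is impossible because $u \in H^1$ and $I$ jumps across the ray $\theta = \pi/3$.
\end{remark}

\end{document}
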